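# Passage times of γ-reflected fractional Brownian motion: second-order asymptotics and the phase diagram in the tax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashorva and Ji proved that, for a fixed tax rate γ < 1, the conditional first and last passage times of γ-reflected fractional Brownian motion over a high level u have a common Gaussian limit. We prove an Edgeworth expansion, which gives the exact rate of this convergence, and we obtain the joint limit of the first passage time and the gap between the two times. We then let γ ∈ [0,1) depend arbitrarily on u and determine all limiting regimes. The Gaussian limit holds if and only if $(1-\gamma)u^{2(1-H)^2}\to\infty$.

## 1. Introduction and results

Let $B$ be a standard fractional Brownian motion (fBm) on $\mathbb R$ with Hurst index $H\in(0,1)$. Fix $c>0$. For $\gamma\in[0,1]$ put
$$Y(t)=B(t)-ct,\qquad W_\gamma(t)=Y(t)-\gamma\inf_{0\le s\le t}Y(s).$$
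Let $\tau_1$ and $\tau_2$ be the infimum and supremum of $\{t\ge0:W_\gamma(t)>u\}$. Write $\psi=\mathbb P(\tau_1<\infty)$ and $\mathbb P^*=\mathbb P(\,\cdot\mid\tau_1<\infty)$. Set
$$\alpha=2H,\quad \varepsilon=1-\gamma,\quad t_*=\frac{H}{c(1-H)},\quad \sigma=\frac1{\sqrt{H(1-H)}},\quad n=n(u)=\frac{c^Hu^{1-H}}{H^H(1-H)^{1-H}},$$
$$\delta=n^{-1/H},\quad \rho=n^{-1}+n\delta,\quad\theta=\varepsilon n^2,\quad T_i=\frac{\tau_i}{t_*u},\quad \xi_i=\frac{n(T_i-1)}\sigma .$$
Throughout, $\mathcal N$ is standard normal, with density $\varphi$, distribution function $\Phi$ and tail $\Psi$.

### Known results

The main theorem of Hashorva and Ji [7] states that, for fixed $\gamma\in(0,1)$,
$$(\xi_1,\xi_2)\Rightarrow(\mathcal N,\mathcal N)\quad\text{under }\mathbb P^*,\qquad u\to\infty. \tag{1}$$
The case $\gamma=0$ is due to Hüsler and Piterbarg [11] and Hüsler and Zhang [12]. First-order asymptotics of $\psi$ are in [9, 8].

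Liu, Hashorva and Ji [15] treated level-dependent time horizons. Dębicki, Hashorva and Liu [3] extended (1) to a large class of Gaussian inputs with stationary increments. For $\gamma=0$, Dębicki and Liu [4] found the marginal limit law of the rescaled gap $\tau_2-\tau_1$. For the stationary storage process, which corresponds to $\gamma=1$, the exceedance rate and the Gumbel limit are due to Piterbarg [17] and Hüsler and Piterbarg [10]. Exact formulas are available when $H=1/2$ [2].

For $H\ne1/2$ these results are first-order statements at a fixed $\gamma$. To my knowledge, neither a rate in (1), even for $\gamma=0$, nor a result uniform in $\gamma$ was known. We obtain both for fBm input. We do not treat the more general inputs of [3].

### Fixed tax rate

Let $w(x)=B(x)-|x|^\alpha/2$, and let $\zeta$ be the smallest maximiser of $w$ on $[0,\infty)$. Define
$$h(x)=\mathbb E\max_{[0,x]}e^w,\qquad \mathcal H=\lim_{x\to\infty}\frac{h(x)}x,\qquad K(z)=\mathbb E\min\Big(\sup_{(-\infty,0]}e^w,\ \sup_{[z,\infty)}e^w\Big),$$
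$$\mathcal P_\gamma=\mathbb Ee^{\gamma w(\zeta)},\qquad m_\gamma=\frac{\mathbb E[\gamma\zeta e^{\gamma w(\zeta)}]}{\mathcal P_\gamma},\qquad d_i=m_\gamma+(-1)^i\frac{K(0)}{2\mathcal H}.$$
Here $2^{1/\alpha}\mathcal H\in(0,\infty)$ is Pickands' constant and $\mathcal P_\gamma$ is the Piterbarg constant of [8].

**Theorem 1.** Fix $\gamma\in[0,1)$. There is $C=C(H)$ such that the following hold as $u\to\infty$.

(a) Uniformly in $x\in\mathbb R$, for $i=1,2$, we have $\mathbb P^*(\xi_i\le x)=F_i(x)+O(\rho^2\log^Cn)$, where
$$F_i(x)=\Phi(x)-\varphi(x)\left[\frac{\sigma}{3n}\big((1+H)x^2+2H-1\big)+\frac{d_i}{\sigma}\,n^{1-1/H}\right].$$
Moreover, $\psi=\mathcal P_\gamma\mathcal H\sigma n^{1/H-2}e^{-n^2/2}\big(1+O(\rho^2\log^Cn)\big)$.

(b) The Kolmogorov distance between the two sides of (1) has exact order $u^{-(1-H)}$ if $H\le\frac12$, and exact order $u^{-(1-H)^2/H}$ if $H\ge\frac12$.

(c) Under $\mathbb P^*$,
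$$\Big(\xi_1,\frac{T_2-T_1}{\delta}\Big)\Rightarrow(\mathcal N,\mathcal G),$$
where $\mathcal G\ge0$ is independent of $\mathcal N$ and $\mathbb E(\mathcal G-z)_+=K(z)/\mathcal H$ for $z\ge0$. In particular, the law of $\mathcal G$ does not depend on $\gamma$.

Thus the tax rate, which is absent from (1), enters the leading correction when $H\ge1/2$.

As a check, take $H=1/2$ and $\gamma=0$. Then $\mathcal H=1/2$, $K(0)=2$ and $F_1(x)=\Phi(x)-\varphi(x)(x^2-1)/n$. This is the Edgeworth expansion of the inverse Gaussian law.

### Arbitrary tax rate

Put
$$g(s)=\tfrac12\big(1+\alpha s+s^\alpha-(1+s)^\alpha\big),\qquad Z_\theta=\int_0^\infty e^{-\theta g(s)}ds.$$
Let $S_\theta$ have density $e^{-\theta g}/Z_\theta$ on $[0,\infty)$ and be independent of $\mathcal N$. Finally, let
$$\lambda(x)=\mathcal H^2\sigma x^{2/H-2}e^{-x^2/2},\qquad M_\varepsilon(v)=\frac{\lambda(n(v))}{H\varepsilon\, n(v)^2},\qquad \mu=M_\varepsilon(u).$$

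**Theorem 2.** Let $u\to\infty$ along a sequence, with arbitrary $\gamma=\gamma(u)\in[0,1)$.

(a) If $\mu\to0$, then $\psi\to0$ and
$$\sup_{x,y}\Big|\mathbb P^*(T_1\le x,T_2\le y)-\mathbb P\Big(1+\frac{\sigma\mathcal N}{n}+S_\theta\le \min(x,y)\Big)\Big|\to0. \tag{2}$$
If also $\gamma\to1$, then $\psi\sim\lambda(n)Z_\theta$.

(b) If $\mu\to\mu_0\in(0,\infty)$, then $\psi\to1-e^{-\mu_0}$. Under $\mathbb P^*$, the pair $H\theta(T_1,T_2)$ converges in law to the first and last points of a Poisson process on $[0,\infty)$ with intensity $\mu_0e^{-x}dx$, conditioned to be nonempty.

(c) If $\mu\to\infty$, then $\psi\to1$, and $\big(\lambda(n)T_1,\ M_\varepsilon(u+c\varepsilon\tau_2)\big)$ converges in law to a pair of independent standard exponential variables.

Every sequence has a subsequence of one of these three types.

**Corollary 3.** The limit (1) holds if and only if $(1-\gamma)u^{2(1-H)^2}\to\infty$. More precisely, let $\Xi$ have density $e^{-x^\alpha}/\Gamma(1+1/\alpha)$ on $[0,\infty)$ and be independent of $\mathcal N$. In each row below, the normalised times for $i=1,2$ converge jointly under $\mathbb P^*$ to the same variable.

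| Regime | Normalised time | Limit |
|---|---|---|
| $\varepsilon n^{2-\alpha}\to\infty$ | $\xi_i$ | $\mathcal N$ |
| $\varepsilon n^{2-\alpha}\to k\in(0,\infty)$ | $\xi_i$ | $\mathcal N+\sigma^{-1}(2/k)^{1/\alpha}\Xi$ |
| $\varepsilon n^{2-\alpha}\to0$, $\theta\to\infty$ | $(\theta/2)^{1/\alpha}(T_i-1)$ | $\Xi$ |
| $\theta\to\theta_0\in(0,\infty)$ | $T_i$ | $1+S_{\theta_0}$ |
| $\theta\to0$, $\mu\to0$ | $H\theta T_i$ | standard exponential |

### Method and standard tools

We use the localisation and conditioning ideas of Pickands and Piterbarg [16], with two refinements. Comparing variograms gives a local estimate with relative error of order $\rho^2$, up to logarithms. Subtracting the hitting probabilities of two nested intervals then removes the usual double-sum error.

Constants $C,c'>0$ may change from line to line. We use three standard results. In the first two, $U$ is a continuous centred Gaussian field.

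* **Borell–TIS and concentration** [1]. Suppose $\operatorname{Var}U\le v$, and let $V$ be $\sup U$ or $\sup|U|$. Then $\mathbb P(V>\mathbb EV+x)\le e^{-x^2/(2v)}$ and $\mathbb Ee^{x(V-\mathbb EV)}\le e^{x^2v/2}$ for $x\geq0$.
* **Dudley** [1]. If $\|U(p)-U(q)\|_2\le a|p-q|^H$ on a subset of $\mathbb R^d$ of diameter $r$, then $\mathbb E\sup_{p,q}|U(p)-U(q)|\le Car^H$.
* **Normal comparison** [14, Theorem 4.2.1]. Consider two centred Gaussian vectors with unit variances and correlations $r_{kl},r'_{kl}$, and put $\bar r_{kl}=\max(|r_{kl}|,|r'_{kl}|)$. Their distribution functions at $(x_k)$ differ by at most
$$\sum_{k<l}\frac{|r_{kl}-r'_{kl}|}{\sqrt{1-\bar r_{kl}^2}}\exp\Big(-\frac{x_k^2+x_l^2}{2(1+\bar r_{kl})}\Big).$$

## 2. Exponential functionals

For a continuous centred Gaussian field $U$ and a continuous function $\omega$ on a compact set $A$, put
$$M=\max_A\big(U-\tfrac12\operatorname{Var}U+\omega\big),\qquad \mathsf F(U,\omega)=\mathbb Ee^M.$$
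Let $\mathbb E^\circ$ denote expectation under $e^Md\mathbb P/\mathbb Ee^M$. The *variogram* of $U$ is $\|U(p)-U(q)\|_2^2$.

Part (a) below is a Slepian-type inequality. Its equality case is the known shift invariance from [13, 5].

**Lemma 4.** Let $\Lambda\ge1$ bound $\mathbb E\|U\|_\infty$, $\max\operatorname{Var}U$ and $\|\omega\|_\infty$.

(a) $\mathsf F(U,\omega)$ is a nondecreasing function of the variogram of $U$.

(b) We have $\mathbb E^\circ M^2\le C\Lambda^2$. If the variogram of $U'$ lies between $1-r$ and $1+r$ times that of $U$, where $r\le1/2$, then $\mathsf F(U',\omega)=e^{O(r\Lambda)}\mathsf F(U,\omega)$.

(c) Let $A\subset[-\Lambda,\Lambda]$ and $U=\gamma B$, with $0<\gamma_0\le\gamma\le1$. Let $z^*$ be the smallest maximiser in the definition of $M$. If $\kappa^2\Lambda^3$ is small, then, with constants depending on $\gamma_0$,
$$\mathsf F(U,\omega+\kappa z)=\mathsf F(U,\omega)\big(1+\kappa\,\mathbb E^\circ z^*+O(\kappa^2\Lambda^3)\big).$$

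*Proof.* (a) By approximation we may take $A$ finite and replace $e^{\max x_i}$ by $F(x)=(\sum e^{kx_i})^{1/k}$ with $k\ge1$. This function satisfies $F_{ij}\le0$ for $i\ne j$ and $\sum_jF_{ij}=F_i$.

Interpolate linearly between two covariance matrices with difference $(\Delta_{ij})$. The derivative of the expectation is
$$\tfrac12\sum_{i,j}\Delta_{ij}\mathbb EF_{ij}-\tfrac12\sum_i\Delta_{ii}\mathbb EF_i=-\tfrac14\sum_{i,j}(\Delta_{ii}+\Delta_{jj}-2\Delta_{ij})\mathbb EF_{ij}.$$
It is nonnegative when the variogram increases.

(b) We have $\mathbb Ee^M\ge e^{-\Lambda}$ and $|M|\le\|U\|_\infty+2\Lambda$. Concentration therefore gives $\mathbb E^\circ e^{\|U\|_\infty}\le e^{C\Lambda}$. By Jensen's inequality, $\mathbb E^\circ e^{x\|U\|_\infty}=e^{O(|x|\Lambda)}$ for $|x|\le1$.

Taking $x=1/\Lambda$ gives the moment bound. Taking $x=\pm r$ gives $\mathsf F((1\pm r)U,\omega)=e^{O(r\Lambda)}\mathsf F(U,\omega)$. Now apply (a).

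(c) The function
$$k(\kappa)=\mathsf F(U,\omega+\kappa z)/\mathsf F(U,\omega)-1-\kappa\mathbb E^\circ z^*$$
is convex and vanishes at $0$. It is nonnegative, because the perturbed maximum is at least $M+\kappa z^*$. Hence $\Psi(1)k(\kappa)\le\mathbb Ek(\kappa\mathcal N)$. With $\mathcal N$ independent of $U$,
$$1+\mathbb Ek(\kappa\mathcal N)\le e^{\kappa^2\Lambda^2/2}\,\mathsf F(U+\kappa\mathcal Nz,\omega)/\mathsf F(U,\omega).$$
The variogram of $U+\kappa\mathcal Nz$ is $1+O(\kappa^2\Lambda^2)$ times that of $U$, so (b) finishes the proof. ∎

By (a), $\mathbb E\max_Ae^w$ is invariant under translations of $A$. Since $\min(x,y)=x+y-\max(x,y)$, the quantity $\mathbb E\min(\max_Ae^w,\max_{A'}e^w)$ is invariant under simultaneous translations.

**Lemma 5.** The function $K$ is finite and continuous on $[0,\infty)$, $K(\infty)=0$, and
$$h(x)=\mathcal Hx+K(0)+O(e^{-c'x^\alpha}),\qquad x\to\infty. \tag{3}$$
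For $0<\gamma<1$ and $x\ge0$,
$$\mathbb E\big[(1+\zeta)e^{\gamma w(\zeta)};\zeta\ge x\big]\le h(1)\sum_{j\ge\lfloor x\rfloor}(j+2)e^{-\gamma\varepsilon j^\alpha/2}. \tag{4}$$

*Proof.* Let $V_j=\max_{[j,j+1]}e^w$ and $O_j=\max_{[j,j+1]}(B-B(j))$. For $j\ge0$, Cauchy–Schwarz gives
$$\mathbb E\min(V_0,V_j)\le\mathbb EV_0^{3/4}V_j^{1/4}\le e^{-j^\alpha/8}\big(\mathbb Ee^{B(j)/2}\big)^{1/2}\big(\mathbb EV_0^{3/2}e^{O_j/2}\big)^{1/2}\le Ce^{-j^\alpha/16}.$$
By translation, $\mathbb E\min(V_i,V_j)\le Ce^{-|i-j|^\alpha/16}$. Summing over $i<0\le j$ and using dominated convergence gives the assertions about $K$. It also gives
$$2h(x)-h(2x)=\mathbb E\min\Big(\max_{[-x,0]}e^w,\max_{[0,x]}e^w\Big)=K(0)+O(e^{-c'x^\alpha}).$$
So $(h(x)-K(0))/x$ changes by $O(e^{-c'x^\alpha}/x)$ when $x$ is doubled. Summing along $x,2x,4x,\dots$ proves (3).

For (4), write $\gamma w(z)=\gamma B(z)-\gamma^2z^\alpha/2-\gamma\varepsilon z^\alpha/2$ and apply Lemma 4(a) on each $[j,j+1]$. ∎

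## 3. The Gaussian field

In this section $\gamma\in[\gamma_0,1)$ for a fixed $\gamma_0>0$, and all estimates are uniform in $\gamma$. Everything also holds for $\gamma=0$ if the variable $s$ is restricted to $s=0$.

Measure time in units of $t_*u$, and denote the rescaled fBm again by $B$. For $p=(s,t)$ with $0\le s\le t$, put
$$y=t-\gamma s,\qquad G(p)=B(t)-\gamma B(s),\qquad v(p)=\operatorname{Var}G(p)=\varepsilon t^\alpha-\gamma\varepsilon s^\alpha+\gamma(t-s)^\alpha,$$
$$X=G/\sqrt v,\qquad b=n(1-H+Hy)/\sqrt v,\qquad \mathcal E=\{p\ne0:X(p)>b(p)\}.$$
The set $R$ of rescaled times at which $W_\gamma>u$ is the projection of $\mathcal E$ on the $t$-axis. It is open, and $T_1=\inf R$, $T_2=\sup R$.

### The boundary

Let $f(y)=(1-H+Hy)y^{-H}$ and $\beta(y)=n^2f(y)^2/2$. Then $f(1)=1$ and $f'(y)=\sigma^{-2}y^{-H-1}(y-1)$. Hence, for $x=O(\log n)$,
$$\beta\Big(1+\frac{\sigma x}n\Big)=\frac{n^2}2+\frac{x^2}2-\frac{(1+H)\sigma x^3}{3n}+O\Big(\frac{x^4}{n^2}\Big). \tag{5}$$
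Direct substitution gives
$$\frac{b(p)^2}2=\frac{\beta(y)}{1-D(s/y)},\qquad D(z)=1-\varepsilon(1+\gamma z)^\alpha+\gamma\varepsilon z^\alpha-\gamma(1-\varepsilon z)^\alpha, \tag{6}$$
where $0\le z\le1/\varepsilon$.

Put $\chi(r,z)=r^{\alpha-1}+z^{\alpha-1}-(r+z)^{\alpha-1}$. The ratio $\chi(r,z)/\min(r,z)^{\alpha-1}$ lies in $[1,2]$ if $\alpha\le1$. By concavity it lies in $[2-2^{\alpha-1},1]$ if $\alpha>1$. Moreover,
$$D'(z)=\alpha\gamma\varepsilon\,\chi(1-\varepsilon z,z),\qquad g'(z)=H\chi(1,z).$$
Thus $D$ and $g$ increase, and $b\ge nf(y)\ge n$. Also $sg'(s)\asymp g(s)$, with $g(s)\sim s^\alpha/2$ at $0$ and $g(s)\sim Hs$ at infinity. We obtain
$$D(z)\ge c'\varepsilon g(z)\quad(\varepsilon z\le1),\qquad D(z)=2\varepsilon g(z)\big(1+O(\varepsilon+\varepsilon z)\big)\quad(\varepsilon z\le\tfrac12). \tag{7}$$
For the first estimate, integrate $D'$ over $[0,z/2]$. For the second, use $|\partial_r\chi(r,z)|\le C\min(1,z)\le C\chi(1,z)$ for $r\in[\frac12,1]$.

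Define the *core*
$$\mathcal C=\{p:\ n|y-1|\le2\log n,\ \ \theta g(s)\le\log^2n\}.$$
On $\mathcal C$ we have $\varepsilon s\to0$ and $\varepsilon s^H\to0$ uniformly. Hence $t-s\to1$, $v\to1$ and
$$\|X(p)-(B(s+1)-B(s))\|_2\to0. \tag{8}$$

### The correlation

Let $q=(s,t)$ and $q'=(s',t')$ lie within a small distance $r$ of $p\in\mathcal C$. The formula for $v$ gives $|v(q)-v(q')|\le C(|q-q'|+|q-q'|^\alpha)$. The increments $B(s)-B(s')$ and $B(t)-B(t')$ are taken over intervals at distance at least $1/2$, so their covariance is $O(|q-q'|^2)$.

For random variables $V,V'$ with $L^2$ norms $a,a'$,
$$\|V-V'\|_2^2=aa'\|V/a-V'/a'\|_2^2+(a-a')^2. \tag{9}$$
It follows that
$$\|X(q)-X(q')\|_2^2=\frac{\gamma^2|s-s'|^\alpha+|t-t'|^\alpha}{v(p)}\big(1+O(r^\alpha+r^{2-\alpha})\big). \tag{10}$$
The correlation of the stationary process $B(s+1)-B(s)$ is bounded away from $1$ outside any neighbourhood of lag $0$. So (8) and (10) give
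$$\|X(p)-X(q)\|_2^2\asymp\min(1,|p-q|^\alpha),\qquad p,q\in\mathcal C. \tag{11}$$

### Localisation

Let $k_0=7/(1-H)^2$. We use a parameter $L$ with $(\log n)^{3/\alpha}\le L\le n^{2\eta/\alpha}$, and put $\ell=L\delta$.

The notation $\tilde O(x)$ means $O(xL^C)$, with exponent $C$ depending only on $H$. We fix $\eta=\eta(H)\in(0,1)$ so small that each of the finitely many terms $\tilde O(\rho)$ below tends to zero. Note that $\delta$, $\delta^\alpha$ and $\delta^{2-\alpha}$ are all at most $\rho^2$.

A quantity is *negligible* if it is $O(n^{-k}e^{-n^2/2})$ for every $k$.

**Lemma 6.** (a) For large $n$ and all $x\ge n$,
$$\mathbb P(\mathcal E\cap\{b\ge x\}\ne\emptyset)\le\varepsilon^{-2}x^C\exp(-x^2/2+Cx^2/n^2).$$

(b) If $\varepsilon\ge n^{-k_0}$, the following event fails with negligible probability:
$$\Omega=\big\{\mathcal E\subset\mathcal C\cap\{n|y-1|\le\log n\},\ \ \operatorname{diam}\mathcal E\le\ell\big\}.$$

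*Proof.* (a) The field $\bar X=G/(1-H+Hy)$ has variance $n^2/b^2\le1$, and $\mathcal E=\{\bar X>n\}$. It satisfies $\|\bar X(p)-\bar X(q)\|_2\le C|p-q|^H$ for $|p-q|\le1$. So its expected supremum over any subset of a square of side $\delta$ is at most $C/n$.

Since $b\ge nHy^{1-H}$ and $t\le y/\varepsilon$, the set $\{x+j\le b<x+j+1\}$ is covered by $\varepsilon^{-2}(x+j)^C$ such squares. By Borell–TIS, each piece meets $\mathcal E$ with probability at most $\exp(-(n-C/n)^2(x+j)^2/(2n^2))$. Sum over $j\ge0$.

(b) By (5)–(7), $b^2\ge n^2+c'\log^2n$ outside $\mathcal C\cap\{n|y-1|\le\log n\}$. Part (a) handles this region.

Cut $\mathcal C$ into at most $n^C$ pieces using squares of side $\delta$. If $\mathcal E\subset\mathcal C$ has diameter above $\ell$, it meets two pieces at distance at least $\ell/2$. On their product, the field $X(p)+X(q)$ then exceeds $2n$. By (11), this field has variance at most $4-c'L^\alpha/n^2$ and expected supremum at most $C/n$. Borell–TIS bounds the probability by $C\exp(-n^2/2-c'L^\alpha)$. Since $L^\alpha\ge\log^3n$, the sum over pairs of pieces is negligible. ∎

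### The local estimate

**Lemma 7.** Let $p=(s_0,t_0)\in\mathcal C$, $b_0=b(p)$ and $a=(b_0^2/v(p))^{1/\alpha}$. Let $A$ be a nonempty compact subset of the parameter set, within distance $3L^2\delta$ of $p$, on which $\omega:=(b_0^2-b^2)/2=\tilde O(1)$. Then, with $w_1,w_2$ independent copies of $w$,
$$\mathbb P(\mathcal E\cap A\ne\emptyset)=\big(1+\tilde O(\rho^2)\big)\Psi(b_0)\,\mathbb E\max_{(s,t)\in A}e^{w_1(a\gamma^{1/H}(s-s_0))+w_2(a(t-t_0))+\omega(s,t)}.$$

*Proof.* Let $r(q)=\mathbb EX(q)X(p)$. By (10), $r(q)=1-\tilde O(n^{-2})$. The field $U(q)=b_0(X(q)/r(q)-X(p))$ is independent of $X(p)$. Therefore
$$\mathbb P(\mathcal E\cap A\neq\emptyset)=\mathbb E\Psi(b_0-M'/b_0),\qquad M'=\max_A\big(U+b_0^2-b_0b/r\big).$$
We have $\operatorname{Var}U=b_0^2(r^{-2}-1)$ and $b-b_0=\tilde O(1/n)$. Hence
$$b_0^2-b_0b/r=\omega-\tfrac12\operatorname{Var}U+\tfrac12(b-b_0/r)^2=\omega-\tfrac12\operatorname{Var}U+\tilde O(n^{-2}).$$
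Thus $M'=M+\tilde O(n^{-2})$, with $M$ as in Section 2.

From $2-2r(q)=\|X(q)-X(p)\|_2^2$ we get $|r(q)-r(q')|\le\tilde O(1/n)\|X(q)-X(q')\|_2$. By (9) and (10), the variogram of $U$ is therefore
$$a^\alpha\big(\gamma^2|s-s'|^\alpha+|t-t'|^\alpha\big)\big(1+\tilde O(\rho^2)\big).$$
Since $U(p)=0$, Dudley's bound shows that Lemma 4 applies with $\Lambda=\tilde O(1)$.

Finally, uniformly in $x\in\mathbb R$,
$$\Psi(b_0-x/b_0)=\Psi(b_0)e^x\big(1+O((1+x^2)/b_0^2)\big).$$
For $|x|\le b_0$ this is Mills' ratio. For $|x|>b_0$ it follows from $\sup_z\Psi(z)e^{b_0z-b_0^2}\le C\Psi(b_0)$. To check this bound, use $\Psi(z)\le\varphi(z)/z$ for $z\ge b_0/2$ and $\Psi(z)\le e^{-z_+^2/2}$ otherwise. The two assertions of Lemma 4(b) now give the result. ∎

## 4. The range $\varepsilon\ge n^{-\eta}$ and the proof of Theorem 1

Take $L=(\varepsilon^{-1}\log^3n)^{1/\alpha}$. Then $s\le\ell$ on $\mathcal C$ for large $n$.

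**Proposition 8.** Uniformly in $\gamma\in\{0\}\cup[\gamma_0,1-n^{-\eta}]$ and $x\in(-\infty,\infty]$,
$$\mathbb P(\tau_1<\infty,\ \xi_i\le x)=\mathcal P_\gamma\mathcal H\sigma n^{1/H-2}e^{-n^2/2}\big(F_i(x)+\tilde O(\rho^2)\big).$$
Moreover $m_\gamma=\tilde O(1)$, so $F_i\to\Phi$ uniformly.

*Proof.* **Step 1: short time sets.** Take $p=(0,t)$ with $n|t-1|\le2\log n$. Then $b_0=nf(t)$ and $a=b_0^{1/H}/t\sim1/\delta$. Put $\kappa=\beta'(t)/a=\tilde O(\rho)$.

We have $D(z)=\gamma\varepsilon z^\alpha+O(z^2)$ as $z\to0$. So for $0\le s\le\ell$ and $|t'-t|\le2\ell$, (6) gives
$$\tfrac12b(s,t')^2=\beta(t)+\kappa a(t'-t-\gamma s)+\tfrac12\gamma\varepsilon(as)^\alpha+\tilde O(\rho^2).$$
Apply Lemma 7 to $A=[0,\ell]\times(t+J)$, with $J\subset[-2\ell,2\ell]$ compact. Up to a factor $1+\tilde O(\rho^2)$, the expectation is a product of an $s$-factor and a $t$-factor. By Lemma 4(c) and (4), the $s$-factor is
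$$\mathbb E\max_{0\le z\le a\ell}e^{\gamma w(z)+\gamma\kappa z}=\mathcal P_\gamma\big(1+\kappa m_\gamma+\tilde O(\rho^2)\big).$$
Indeed, the right side of (4) at $x=a\ell$ is $O(n^{-k})$ for every $k$. This also shows $m_\gamma=O(L)$. By Lemma 6(b), up to a negligible term,
$$\mathbb P(R\cap(t+J)\ne\emptyset)=\Psi(b_0)\mathcal P_\gamma\big(1+\kappa m_\gamma+\tilde O(\rho^2)\big)\,\mathbb E\max_{z\in aJ}e^{w(z)-\kappa z}. \tag{12}$$

**Step 2: differences.** Suppose $J$ is an interval with midpoint $j$ and length $|J|\ge\ell$. Translate it to be centred at $0$, using Lemma 4(a). On a centred interval the expectation is even in $\kappa$, so the linear term in Lemma 4(c) vanishes. With (3), we get
$$\mathbb E\max_{z\in aJ}e^{w(z)-\kappa z}=e^{-\kappa aj}\big(\mathcal Ha|J|+K(0)\big)\big(1+\tilde O(\rho^2)\big).$$

On $\Omega$, we have $T_1\in[t-\ell/2,t+\ell/2)$ exactly when $R$ meets $t+[-3\ell/2,\ell/2]$ but not $t+[-3\ell/2,-\ell/2]$. Also
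$$e^{\kappa a\ell/2}\big(2\mathcal Ha\ell+K(0)\big)-e^{\kappa a\ell}\big(\mathcal Ha\ell+K(0)\big)=\mathcal Ha\ell\Big(1-\frac{\kappa K(0)}{2\mathcal H}+\tilde O(\rho^2)\Big).$$
Subtracting two instances of (12) gives, up to a negligible term,
$$\mathbb P\big(T_1\in[t-\ell/2,t+\ell/2)\big)=\mathcal P_\gamma\mathcal H\,\Psi(b_0)\,a\ell\,\big(1+\kappa d_1+\tilde O(\rho^2)\big). \tag{13}$$
Reflecting the two intervals gives the same formula for $T_2\in(t-\ell/2,t+\ell/2]$, with $d_2$ in place of $d_1$.

**Step 3: summation.** Write $t=1+\sigma z/n$. Then $\kappa=n\delta z/\sigma+\tilde O(\rho^2)$. By (5) and Mills' ratio, the right side of (13), or of its analogue for $T_2$, is $\mathcal P_\gamma\mathcal H\sigma n^{1/H-2}e^{-n^2/2}$ times
$$\frac{n\ell}\sigma\,\varphi(z)\Big[1+\frac\sigma n\Big(\frac{1+H}3z^3-z\Big)+\frac{d_in\delta}\sigma z+\tilde O(\rho^2)\Big].$$
Sum over a grid of mesh $\ell$ that has $1+\sigma x/n$ as an endpoint (any grid if $x=\infty$). On $\Omega$, only midpoints with $n|t-1|\le2\log n$ contribute.

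The sum is a midpoint rule with step $n\ell/\sigma=\tilde O(\rho)$, so its error is $\tilde O(\rho^2)$. Since $\int_{-\infty}^xz\varphi(z)\,dz=-\varphi(x)$ and $\int_{-\infty}^xz^3\varphi(z)\,dz=-(x^2+2)\varphi(x)$, the integral equals $F_i(x)$. The estimate is uniform and $F_i$ is continuous, so the convention at the endpoint is immaterial. ∎

*Proof of Theorem 1.* For fixed $\gamma$, $L$ is of the order of a power of $\log n$. So (a) follows from Proposition 8.

Since $\xi_1\le\xi_2$,
$$\mathbb P^*(\xi_2\le\min(x,y))\le\mathbb P^*(\xi_1\le x,\xi_2\le y)\le\mathbb P^*(\xi_1\le\min(x,y)). \tag{14}$$
Hence the Kolmogorov distance is $O(\rho)$. Conversely, $\sup|F_2-\Phi|\ge c'\rho$, because the coefficient of $x^2$ has order $1/n$ and $d_2>0$. This proves (b).

For (c), put $V=(T_2-T_1)/\delta$ and fix $z\ge0$. On $\Omega$, the event $\{T_1<t<T_2-z\delta\}$ says that $R$ meets both $[t-\ell,t]$ and $[t+z\delta,t+\ell]$. Apply (12) to these two sets and to their union. Uniformly for $n|t-1|\le2\log n$, and up to a negligible term,
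$$\mathbb P(T_1<t<T_2-z\delta;\ \Omega)=\Psi(nf(t))\,\mathcal P_\gamma\,(K(z)+o(1)).$$
Integrate over $t\le1+\sigma x/n$ in this range and divide by $\delta\psi$. The right side tends to $\Phi(x)K(z)/\mathcal H$. The left side differs from $\mathbb E^*[(V-z)_+;\xi_1\le x,\Omega]$ by at most $L\,\mathbb P^*(x-n\ell/\sigma\le\xi_1\le x)=\tilde O(\rho)$. Thus, for $x\in(-\infty,\infty]$,
$$\mathbb E^*[(V-z)_+;\ \xi_1\le x,\ \Omega]\to\Phi(x)K(z)/\mathcal H.$$

The case $z=0$, $x=\infty$ gives tightness of $V$. The functions on the left are convex in $z$, so their right derivatives converge wherever $K$ is differentiable. At such points,
$$\mathbb P^*(V>z,\ \xi_1\le x)\to-\Phi(x)K'(z)/\mathcal H.$$
Together with $K(\infty)=0$, this proves (c). ∎

## 5. The range $n^{-k_0}\le\varepsilon\le n^{-\eta}$

**Proposition 9.** (a) Uniformly in this range, and for $J$ a half-line or $\mathbb R$,
$$\mathbb P(R\cap J\ne\emptyset)=\lambda(n)Z_\theta\big[\mathbb P(1+\sigma\mathcal N/n+S_\theta\in J)+o(1)\big].$$

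(b) In the original time units, uniformly over intervals $I$ with $1\le|I|/(t_*u)\le n^3$,
$$\mathbb P\big(Y(t)-Y(s)>u\text{ for some }t\in I,\ s\in(-\infty,t]\big)\sim\lambda(n)\frac{|I|}{t_*u}.$$
The same holds with the restriction $t-s\in[t_*u/2,\,2t_*u]$.

Part (b) is essentially Piterbarg's theorem [17]. We derive the form we need.

*Proof.* (a) Take $L=(\log n)^{3/\alpha}$. Tile $\{s\ge0\}$ by squares of side $r=L^2\delta$, and keep those that meet $\mathcal C$. There are at most $n^C$ of them. Put
$$Q(s,y)=\frac{n^2(y-1)^2}{2\sigma^2}+\theta g(s).$$

The oscillation of $Q$ on each square is $o(1)$. For the first term it is $O(nr\log n)$. For the second term, if $s\le r\log^3n$ then $\theta g(s+r)=\tilde O(\varepsilon)=o(1)$. If $s>r\log^3n$, then $sg'(s)\le Cg(s)$ bounds the oscillation by $O(1/\log n)$.

By (5)–(7), $b^2/2=n^2/2+Q+o(1)$ on these squares. Here we use that $\varepsilon$, $\varepsilon s$ and $|y-1|$ are all $o(1/\log^2n)$.

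Lemma 7 now shows that $\mathcal E$ meets a given square $A$ with probability
$$(1+o(1))\,\mathcal H^2\delta^{-2}\,\frac{e^{-n^2/2}}{n\sqrt{2\pi}}\iint_Ae^{-Q}\,ds\,dt. \tag{15}$$
The same asymptotic value holds for the concentric square of side $r-2\ell$. On $\Omega$, at most one of these smaller squares meets $\mathcal E$.

For an upper bound, sum (15) over the squares meeting $\{t\in J\}$. For a lower bound, sum over the smaller squares inside $\{t\in J\}$. The contribution of $\Omega^c$ is negligible, and hence $o(\lambda(n)Z_\theta)$, because $Z_\theta\ge c'\delta$.

The map $(s,t)\mapsto(s,y)$ has Jacobian $1$. After normalisation, $e^{-Q}ds\,dy$ is the law of $(S_\theta,1+\sigma\mathcal N/n)$. The sums therefore equal
$$\lambda(n)Z_\theta\big[\mathbb P(1+\sigma\mathcal N/n+\gamma S_\theta\in J)+o(1)\big],$$
provided that the squares at the endpoint of $J$ and the complement of $\mathcal C$ have mass $o(1)$ under this law.

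The former have mass $O(nr)=o(1)$. For the latter, choose a constant $k$ with $g(ks)\ge2g(s)$ for all $s$. Then $Z_{\theta/2}\le kZ_\theta$, so $\mathbb P(\theta g(S_\theta)>\log^2n)\le ke^{-(\log^2n)/2}$.

Finally, $S_\theta$ has a decreasing density, so $\mathbb P(x<S_\theta\le x/\gamma)\le1/\gamma-1\to0$ uniformly in $x$. We may therefore replace $\gamma S_\theta$ by $S_\theta$.

(b) Rescale $I$ to $J=I/(t_*u)$ and run the same argument with $\varepsilon=0$ and $s\in\mathbb R$. Now $y=t-s$ and $b=nf(y)$, and the core is $\{t\in J,\ n|y-1|\le2\log n\}$.

Estimates (8)–(11) and Lemma 7 are unchanged. In Lemma 6, the restriction $t\in J$ replaces $t\le y/\varepsilon$, and the factor $\varepsilon^{-2}$ disappears. Summing (15) with $Q=n^2(y-1)^2/(2\sigma^2)$ gives $(1+o(1))\lambda(n)|J|$. Only the core contributes, which proves the last assertion. ∎

## 6. The range $\varepsilon\le n^{-k_0}$

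In this section time is in the original units, and $\mathcal R=\{t\ge0:W_\gamma(t)>u\}$. Define
$$u(t)=u+c\varepsilon t,\qquad \nu(dt)=\frac{\lambda(n(u(t)))}{t_*u(t)}\,dt,\qquad\bar\mu=\min(1,\mu).$$
The substitution $x=n(u(t))$ gives, uniformly in $t\ge0$,
$$\nu[t,\infty)=\frac1{H\varepsilon}\int_{n(u(t))}^\infty\frac{\lambda(x)}x\,dx\sim M_\varepsilon(u(t)). \tag{16}$$

**Proposition 10.** Let $J=J_u\subset[0,\infty)$ be a union of at most two intervals, with $\nu(J)=O(1)$. Then
$$\mathbb P(\mathcal R\cap J=\emptyset)=e^{-\nu(J)}+o(\bar\mu).$$

*Proof.* We use the classical blocking method of [14]. Put $N=(n^2+\log(1/\varepsilon))^{1/2}$. The choice of $k_0$ gives
$$\varepsilon^{1-H}N^{6/(1-H)}\to0,\qquad e^{-N^2}+n^2\lambda(n)=o(\bar\mu).$$
By (16), $\nu(J)=O(\bar\mu)$.

**Step 1: truncation.** Define $\bar t$ by $Hn(\varepsilon\bar t/t_*)=3N$. A point of the rescaled field whose original time is at least $\bar t$ has $y\ge\varepsilon\bar t/(t_*u)$, and so $b\ge nHy^{1-H}\ge3N$. Since $\varepsilon^{-2}\le e^{2N^2}$, Lemma 6(a) gives $\mathbb P(\mathcal R\cap[\bar t,\infty)\ne\emptyset)\le e^{-N^2}$.

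Also $n(u(\bar t))\ge3N$, so $\nu[\bar t,\infty)\le e^{-N^2}$. We may thus assume $J\subset[0,\bar t]$. Note that $\varepsilon\bar t\asymp N^{1/(1-H)}$ and that $n(u(t))\le CN$ on $[0,2\bar t]$.

**Step 2: reduction to $W_1$.** By Borell–TIS, outside an event of probability at most $e^{-N^2}$,
$$\varepsilon\sup_{[0,2\bar t]}|B|\le2\varepsilon N(2\bar t)^H\le C\varepsilon^{1-H}N^{1/(1-H)}\le N^{-3}.$$
Since $W_\gamma(t)=W_1(t)+\varepsilon\inf_{[0,t]}Y$, we then have
$$\big|(W_\gamma(t)-u)-(W_1(t)-u(t))\big|\le N^{-3},\qquad t\le2\bar t. \tag{17}$$

**Step 3: blocks.** Let $t_0=0$ and define
$$u_i=u(t_i),\quad n_i=n(u_i),\quad t_{i+1}=t_i+n^2t_*u_i,\quad I_i=[t_i,t_{i+1}),\quad q_i=n^2\lambda(n_i).$$
Consider only the blocks that meet $[0,\bar t]$. They lie in $[0,2\bar t]$.

We have $u_{i+1}/u_i=1+o(N^{-3})$. Multiplying $u_i$ by $1+O(n_i^{-3})$ multiplies $\lambda(n_i)$ by $1+o(1)$. Hence $\nu(I_i)\sim q_i\le n^2\lambda(n)$, uniformly in $i$.

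Let $A_i^+$ be the event that $Y(t)-Y(s)>u_i(1-N^{-3})$ for some $t\in I_i$ and $s\le t$. By Proposition 9(b), $\mathbb P(A_i^+)\sim q_i$.

Choose a net of mesh $u_in_i^{-4/H}$, with at most $n_i^C$ points, in the set
$$\{(s,t):\ t_i+nt_*u_i\le t<t_{i+1},\ \ t_*u_i/3\le t-s\le3t_*u_i\}.$$
Let $A_i$ be the event that $Y(t)-Y(s)>u_i(1+2N^{-3})$ at some point of the net.

By Proposition 9(b), the level $u_i(1+2N^{-3}+n_i^{-3})$ is exceeded in the displayed set with probability $(1+o(1))q_i$. Within one mesh of a net point, the increments of $Y(t)-Y(s)$ have standard deviation $O(u_in_i^{-5})$ and mean $o(u_in_i^{-3})$. By Dudley and Borell–TIS, the probability that one of them exceeds $u_in_i^{-3}$ is at most $n_i^Ce^{-c'n_i^4}=o(q_i)$. Since $A_i\subset A_i^+$, we conclude that $\mathbb P(A_i)\sim q_i$.

When (17) holds, $A_i\subset\{\mathcal R\cap I_i\ne\emptyset\}\subset A_i^+$. Let $\mathcal I=\{i:I_i\subset J\}$. At most four other blocks meet $J$. Therefore
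$$\mathbb P(\mathcal R\cap J=\emptyset)=\mathbb P\Big(\bigcap_{i\in\mathcal I}A_i^c\Big)+o(\bar\mu),\qquad\sum_{i\in\mathcal I}q_i=\nu(J)+o(\bar\mu).$$

**Step 4: decoupling.** Take intervals $[s,t]$ from the nets of two blocks $i<j$. Their distance $d$ is at least $c'nu_j$ and at least $c'n(j-i)u_i$. The corresponding fBm increments have covariance $O(u_iu_jd^{2H-2})$. So their correlation is at most
$$C(u_iu_j/d^2)^{1-H}\le C\big(n^2(j-i)\big)^{H-1}$$
in absolute value.

The standardised thresholds in $A_i$ are at least $n_i$, since $n(v)=\min_{r>0}(v+cr)/r^H$. Apply normal comparison against the vector with the same law in each block and independent blocks. Put $\beta_0=(1-H)/4$. Since $e^{-n_i^2/2}\le q_i$, for large $n$ we get
$$\Big|\mathbb P\Big(\bigcap_{\mathcal I}A_i^c\Big)-\prod_{\mathcal I}\mathbb P(A_i^c)\Big|\le Cn^{2H-2}\sum_{i<j\text{ in }\mathcal I}(j-i)^{H-1}(q_iq_j)^{1-\beta_0}.$$

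Use Young's convolution inequality with exponents $1/(1-\beta_0)$, $1/(1-\beta_0)$ and $1/(2\beta_0)$. The sequence $k^{H-1}$ belongs to $\ell^{1/(2\beta_0)}$, so the right side is at most
$$Cn^{2H-2}\Big(\sum_{\mathcal I}q_i\Big)^{2-2\beta_0}=o(\bar\mu).$$
Finally, $\prod_{\mathcal I}\mathbb P(A_i^c)=\exp(-(1+o(1))\sum_{\mathcal I} q_i)=e^{-\nu(J)}+o(\bar\mu)$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

The behaviour of $g$ at $0$ and at infinity gives, by rescaling,
$$\theta\to\infty:\qquad Z_\theta\sim\Gamma(1+1/\alpha)(2/\theta)^{1/\alpha},\qquad(\theta/2)^{1/\alpha}S_\theta\Rightarrow\Xi; \tag{18}$$
$$\theta\to0:\qquad Z_\theta\sim1/(H\theta),\qquad H\theta S_\theta\Rightarrow\mathrm{Exp}(1). \tag{19}$$
For fixed $x\ge0$, let $t(x)=t_*ux/(H\theta)$. Then $u(t(x))/u=1+x/((1-H)n^2)$, so (16) gives
$$\nu[t(x),\infty)\sim\mu e^{-x}. \tag{20}$$

*Proof of Theorem 2(a).* By (14), it suffices to prove (2) for the two marginals. Passing to subsequences leaves four cases.

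1. *$\gamma_0\le\gamma\le1-n^{-\eta}$ for some $\gamma_0>0$.* By (18), $nS_\theta\to0$ in probability. Proposition 8 gives (2).

2. *$\gamma\to0$.* Again $nS_\theta\to0$. For fixed $\gamma_0>0$ we eventually have $W_0\le W_\gamma\le W_{\gamma_0}$. So the probability that $R$ meets a half-line lies between the corresponding probabilities for $0$ and $\gamma_0$. Apply Proposition 8 to both, and let $\gamma_0\downarrow0$. Since $\mathcal P_{\gamma_0}\to1$, (2) follows.

3. *$n^{-k_0}\le\varepsilon\le n^{-\eta}$.* Proposition 9(a) gives (2) and $\psi\sim\lambda(n)Z_\theta$.

4. *$\varepsilon\le n^{-k_0}$.* Since $\mu\to0$, Proposition 10 gives $\mathbb P(\mathcal R\cap J\ne\emptyset)=\nu(J)+o(\mu)$. By (19) and (20), $\psi\sim\mu\sim\lambda(n)Z_\theta$ and $H\theta T_i\Rightarrow\mathrm{Exp}(1)$. The variable $H\theta(1+\sigma\mathcal N/n+S_\theta)$ has the same continuous limit law, which gives (2).

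It remains to identify $\psi$ in case 1 when $\gamma\to1$. At $\varepsilon=n^{-\eta}$, both Proposition 8 and Proposition 9(a) apply. Comparing them and using (18) yields
$$\mathcal P_\gamma\sim\mathcal H\,\Gamma(1+1/\alpha)\Big(\frac2{1-\gamma}\Big)^{1/\alpha},\qquad\gamma\uparrow1.$$
This statement does not involve $u$. Substituting it into Proposition 8 gives $\psi\sim\lambda(n)Z_\theta$ in case 1 whenever $\gamma\to1$.

In cases 1 and 2, Proposition 8 shows that $\psi\to0$. In cases 3 and 4, this follows from $\lambda(n)Z_\theta\le C(\lambda(n)+\mu)$. ∎

*Proof of Theorem 2(b) and (c).* Here $\mu$ is bounded below, so $\varepsilon\le n^{-k_0}$ eventually.

In (b), Proposition 10 and (20) give $\mathbb P(\mathcal R=\emptyset)\to e^{-\mu_0}$. They also give, for $0\le x\le x'$,
$$\mathbb P\big(\mathcal R\subset[t(x),t(x')]\big)\to\exp\big(-\mu_0(1-e^{-x}+e^{-x'})\big).$$
These are the corresponding probabilities for the stated Poisson process. They determine the conditional law of its first and last points.

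In (c), fix $x,x'>0$. Choose $r,r'$ with $\nu[0,r]=x$ and $\nu[r',\infty)=x'$. For large $u$ we have $r<r'$, and Proposition 10 gives $\mathbb P(\mathcal R\subset[r,r'])\to e^{-x-x'}$. Hence $\psi\to1$, and $(\nu[0,\tau_1],\nu[\tau_2,\infty))$ converges to a pair of independent standard exponentials.

By (16), the second coordinate is $(1+o(1))M_\varepsilon(u+c\varepsilon\tau_2)$. For $t\le xt_*u/\lambda(n)$ we have $u(t)/u=1+O(1/(\mu n^2))$, and so $\nu[0,t]\sim\lambda(n)t/(t_*u)$. The first coordinate may therefore be replaced by $\lambda(n)T_1$. ∎

*Proof of Corollary 3.* In every row of the table $\mu\to0$. The limits follow from (2), (18) and (19), since $\theta^{1/\alpha}/n=(\varepsilon n^{2-\alpha})^{1/\alpha}$.

Suppose $\varepsilon n^{2-\alpha}$ does not tend to infinity. Then some subsequence falls under one of the last four rows, or under Theorem 2(b) or (c). Along it, $\xi_1$ either converges to a law with positive mean or tends to infinity in probability. So (1) fails. Since $n^{2-\alpha}$ is a constant multiple of $u^{2(1-H)^2}$, the criterion follows. ∎

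## References

1. R. J. Adler and J. E. Taylor, *Random Fields and Geometry*, Springer, 2007. For the exponential form of concentration see also [6].
2. H. Albrecher, J.-F. Renaud and X. Zhou, A Lévy insurance risk process with tax, *J. Appl. Probab.* 45 (2008).
3. K. Dębicki, E. Hashorva and P. Liu, Extremes of γ-reflected Gaussian processes with stationary increments, *ESAIM Probab. Stat.* 21 (2017); arXiv:1511.09234.
4. K. Dębicki and P. Liu, The time of ultimate recovery in Gaussian risk model, *Extremes* 22 (2019); arXiv:1801.02469.
5. A. B. Dieker and B. Yakir, On asymptotic constants in the theory of extremes for Gaussian processes, *Bernoulli* 20 (2014); arXiv:1206.5840.
6. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
7. E. Hashorva and L. Ji, Approximation of passage times of γ-reflected processes with fBm input, *J. Appl. Probab.* 51 (2014), 713–726; arXiv:1310.3114.
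8. E. Hashorva, L. Ji and V. I. Piterbarg, On the supremum of γ-reflected processes with fractional Brownian motion as input, *Stochastic Process. Appl.* 123 (2013); arXiv:1306.2000.
9. J. Hüsler and V. I. Piterbarg, Extremes of a certain class of Gaussian processes, *Stochastic Process. Appl.* 83 (1999).
10. J. Hüsler and V. I. Piterbarg, Limit theorem for maximum of the storage process with fractional Brownian motion as input, *Stochastic Process. Appl.* 114 (2004).
11. J. Hüsler and V. I. Piterbarg, A limit theorem for the time of ruin in a Gaussian ruin problem, *Stochastic Process. Appl.* 118 (2008).
12. J. Hüsler and Y. Zhang, On first and last ruin times of Gaussian processes, *Statist. Probab. Lett.* 78 (2008).
13. Z. Kabluchko, M. Schlather and L. de Haan, Stationary max-stable fields associated to negative definite functions, *Ann. Probab.* 37 (2009).
14. M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
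15. P. Liu, E. Hashorva and L. Ji, On the γ-reflected processes with fBm input, *Lith. Math. J.* 55 (2015); arXiv:1402.2628.
16. V. I. Piterbarg, *Asymptotic Methods in the Theory of Gaussian Processes and Fields*, American Mathematical Society, 1996.
17. V. I. Piterbarg, Large deviations of a storage process with fractional Brownian motion as input, *Extremes* 4 (2001).
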